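\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tabularx,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\fvn}{fvn}
\newcommand{\problemdef}[3]{%
  \begin{center}\begin{minipage}{0.93\textwidth}
    \textsc{#1}\\[2mm]
    \begin{tabularx}{\textwidth}{@{}lX@{}}
      \textbf{Input:} & #2\\
      \textbf{Question:} & #3
    \end{tabularx}
  \end{minipage}\end{center}}

\title{\bf Parameterized Hardness of Geodetic Set: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Geodetic Set} one looks for at most $k$ vertices of a graph such that the shortest paths between them cover all vertices.
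Kellerhals and Koana showed that this problem is W[1]-hard for the sum of solution size, feedback vertex number, and path-width.
We give a short, self-contained proof of their theorem.
Its core is a general construction that places an arbitrary graph halfway between two poles, so that small geodetic sets correspond to selections of pairwise distant vertices.
\end{abstract}

\section{Introduction}

For vertices $u$ and $v$ of a graph $G$, write $I[u,v]$ for the set of all vertices on shortest $u$--$v$-paths, endpoints included.
A set $S\subseteq V(G)$ \emph{covers} the vertices in $I[S]=\bigcup_{u,v\in S}I[u,v]$, and it is \emph{geodetic} if $I[S]=V(G)$.
Our subject is the associated decision problem.

\problemdef{Geodetic Set}
{A graph $G$ together with a budget $k\in\mathbb N$.}
{Is there a set $S\subseteq V(G)$ with $|S|\le k$ and $I[S]=V(G)$?}

The problem is NP-complete~\cite{Ati02}, also on chordal graphs~\cite{DPRS10} and on planar graphs~\cite{CFGGR20}.
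Kellerhals and Koana~\cite{KK22} proved it W[1]-hard for the combination of solution size, feedback vertex number, and path-width.
They also gave fixed-parameter algorithms for feedback edge number, tree-depth, and modular-width, which we do not revisit.
Later, Tale~\cite{Tal25} showed NP-hardness for constant path-width and feedback vertex number.
The solution size in that reduction is unbounded, so it does not yield the theorem of Kellerhals and Koana.
We know of no proof of their theorem other than the original one.

\paragraph{Our Contributions.}
We give a simpler proof of this hardness theorem, with all three parameters (Theorem~\ref{thm:main}).
The only result used without proof is that \textsc{Clique} is W[1]-hard for the clique size~\cite{DF95}.

In the original reduction from \textsc{Grid Tiling}, one system of paths has three tasks: it encodes the instance, it has to be covered by a few degree-one vertices, and it has to force the solution onto the intended vertices.\footnote{These tasks can interfere. In the arXiv text of~\cite{KK22} that we consulted, horizontally adjacent tiles with second coordinates $y,y'\ge1$ are joined through $\gamma$ or $\delta$ by a path of length $32m+4-2y-2y'$. This is less than their intended distance $32m+2$, so that construction appears to need an adjustment. We have not checked the published versions on this point.}
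The analysis involves a bound on the diameter, duplicated gadgets, an averaging argument over empty grid cells, and a parity computation that excludes subdivision vertices.

We separate the first task from the other two.
We first express \textsc{Clique} as the problem of selecting pairwise distant vertices, one from each of a few given sets.
Nothing has to be covered or forced at this stage.
We then reduce the selection problem to \textsc{Geodetic Set} by a construction that works for arbitrary graphs.
Here the covering is immediate, and the forcing rests on one lemma with three short cases (Lemma~\ref{lem:ends}).

Several ingredients come from earlier work.
Our first step is a colored, stripped-down variant of the reduction of Katsikarelis, Lampis, and Paschos~\cite{KLP22} for \textsc{$d$-Scattered Set}, and we claim no novelty for it.
From Kellerhals and Koana we take the idea of letting degree-one vertices cover everything except some \emph{hidden} vertices, each of which is dominated by another vertex.
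Our poles can be seen as a long-range version of the universal vertex in hardness proofs for diameter two~\cite{CFGGR20}.
For the related \textsc{Monitoring Edge-Geodetic Set} problem, Hota~\cite{Hot26} also passes through a distance problem and joins a new vertex to all old ones by long paths, though without bounding the solution size.
What we add is the two-pole construction of Section~\ref{sec:poles} and its analysis.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.
Graphs are finite, simple, and undirected.
We denote distance in $G$ by $d_G$ and the closed neighborhood of a vertex $v$ by $N[v]$.
A degree-one vertex is never an inner vertex of a path, so it belongs to each geodetic set.

The \emph{feedback vertex number} $\fvn(G)$ is the least number of vertices whose deletion leaves a forest.
A \emph{path decomposition} of $G$ is a sequence of vertex sets, called \emph{bags}, such that each edge lies within some bag and each vertex occurs in a nonempty interval of bags.
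The \emph{path-width} $\pw(G)$ is the least $w$ for which $G$ has a path decomposition with bags of size at most $w+1$.
Deleting a vertex lowers either parameter by at most one.

To prove W[1]-hardness, it suffices to give a polynomial-time reduction from \textsc{Clique} in which the new parameter is bounded by a computable function of the clique size.

\section{Hardness for Solution Size, Path-width, and Feedback Vertex Number}

Our reduction passes through the following problem.

\problemdef{Multicolored Scattered Set}
{A graph $H$, disjoint nonempty sets $X_1,\dots,X_p\subseteq V(H)$ (called \emph{color classes}), and an integer $r$ in unary.}
{Are there $x_1\in X_1,\dots,x_p\in X_p$ with $d_H(x_i,x_j)\ge 2r$ for all $i\ne j$?}

\begin{remark}
Vertices of $H$ may be uncolored.
We consider only instances in which $p\ge3$, $r\ge2$, and no edge joins two different color classes.
\end{remark}

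\subsection{From cliques to scattered sets}
\label{sec:clique}

\paragraph{Construction.}
Let $(F,q)$ be an instance of \textsc{Clique} with $V(F)=[n]$.
We may assume that $2\le q\le n$ and that $F$ has an edge.
Set $r=n+1$ and build $H$ as follows.
\begin{enumerate}
\item For each $i\in[q]$, add a path $P_i=(v_i^0,v_i^1,\dots,v_i^r)$.
Its $n$ inner vertices form a color class.
\item For all $i<j$ in $[q]$, add a color class with one \emph{edge vertex} $e_{ij}^{ab}$ for each ordered pair $(a,b)$ such that $ab\in E(F)$.
Attach $e_{ij}^{ab}$ to $P_i$ with value $a$ and to $P_j$ with value $b$.
\end{enumerate}
Here, \emph{attaching $e$ to $P_i$ with value $a$} means adding two paths with new inner vertices, called \emph{legs}: one of length $2r-a$ from $e$ to $v_i^0$, and one of length $r+a$ from $e$ to $v_i^r$.
Thus the legs complete $P_i$ to a cycle of length $4r$ on which $e$ is opposite to $v_i^a$.
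Every leg is longer than $r$, and there are $p=q(q+1)/2$ color classes, so the conditions in the remark hold.

\begin{observation}
\label{obs:H}
We have $\fvn(H)\le 2q$ and $\pw(H)\le 2q+2$.
\end{observation}
\begin{proof}
Delete the $2q$ endpoints of the paths $P_i$.
Each remaining component is a path or a subdivided star, and hence a tree of path-width at most two.
\end{proof}

\paragraph{Correctness.}
Only paths with a single leg matter.

\begin{lemma}
\label{lem:clique}
The constructed instance has a solution if and only if $F$ has a clique of size $q$.
\end{lemma}
\begin{proof}
A path between vertices of two different color classes traverses at least one leg.
If it traverses two, then it is longer than $2r$.
If it traverses exactly one, then it joins some $v_i^c$ to an edge vertex $e$ attached to $P_i$, say with value $a$.
The two paths of this kind between $v_i^c$ and $e$ have lengths $2r-a+c$ and $2r+a-c$, and both are at least $2r$ exactly when $a=c$.

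Hence, selecting $v_1^{c_1},\dots,v_q^{c_q}$ and one edge vertex for each pair $i<j$ gives a solution exactly when the selected edge vertices are the vertices $e_{ij}^{c_ic_j}$.
All of these exist if and only if $c_1,\dots,c_q$ are pairwise adjacent in $F$.
\end{proof}

\subsection{From scattered sets to geodetic sets}
\label{sec:poles}

The idea is to join every two color classes by additional routes of length $2r$ and to put a hidden vertex on each route.
To cover that vertex, the route must be a shortest path, so $H$ must offer nothing shorter.

\paragraph{Construction.}
Let $(H,X_1,\dots,X_p,r)$ be any instance of \textsc{Multicolored Scattered Set}.
Throughout, $\sigma$ ranges over the signs $+$ and $-$, read as $\pm1$ in formulas.
Set $k=p+2$ and extend $H$ to a graph $G$ as follows (see Figure~\ref{fig:poles}).
\begin{enumerate}
\item Add two \emph{poles} $\alpha^+$ and $\alpha^-$, and give each pole $\alpha^\sigma$ a degree-one neighbor $\ell^\sigma$.
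\item Join each $v\in V(H)$ to each pole by a new path of length $r$.
The resulting $\alpha^-$--$\alpha^+$-path with midpoint $v$ is the \emph{meridian} of $v$.
\item For each $i\in[p]$ and each $\sigma$, merge the neighbors of $\alpha^\sigma$ on the meridians of the vertices in $X_i$ into a single vertex, the \emph{gate} $g_i^\sigma$.
Parallel edges are merged as well.
\item For all $i<j$ in $[p]$ and each $\sigma$, add a \emph{hidden vertex} $z_{ij}^\sigma=z_{ji}^\sigma$ adjacent to $g_i^\sigma$, $g_j^\sigma$, and $\alpha^\sigma$.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[yscale=.8,
  v/.style={circle,draw,fill=black,inner sep=1.3pt}]
  \fill[black!10,rounded corners] (-3.6,-.35) rectangle (4.8,.35);
  \node at (-3.95,0) {$H$};
  \node at (-2.75,0) {$X_i$};
  \node at (2.75,0) {$X_j$};
  \node[v,label=right:{$v$}] (u) at (4,0) {};
  \foreach \x in {-2.2,-1.6,-1,1,1.6,2.2}{\node[v] at (\x,0) {};}
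  \foreach \y/\s in {1/+,-1/-}{
    \node[v] (a) at (0,2.6*\y) {};
    \node at (-.4,2.85*\y) {$\alpha^{\s}$};
    \node[v,label=right:{$\ell^{\s}$}] (l) at (0,3.4*\y) {};
    \node[v,label=left:{$g_i^{\s}$}] (gi) at (-1.6,1.6*\y) {};
    \node[v,label=right:{$g_j^{\s}$}] (gj) at (1.6,1.6*\y) {};
    \node[v,fill=white,inner sep=2pt] (z) at (0,1.6*\y) {};
    \node at (0,1.1*\y) {$z_{ij}^{\s}$};
    \draw (l)--(a)--(gi)--(z)--(gj)--(a)--(z);
    \foreach \x in {1,1.6,2.2}{
      \draw[dashed] (gi)--(-\x,0);
      \draw[dashed] (gj)--(\x,0);
    }
    \draw[dashed] (u) .. controls (4,2.2*\y) and (2.5,2.6*\y) .. (a);
  }
\end{tikzpicture}
\caption{The graph $G$, shown for two color classes and one uncolored vertex $v$.
Dashed lines are paths, of length $r-1$ if they end in a gate and of length $r$ if they end in a pole.
The edges of $H$ are omitted.}
\label{fig:poles}
\end{figure}

\begin{observation}
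\label{obs:G}
We have $\fvn(G)\le\fvn(H)+2p+2$ and $\pw(G)\le\pw(H)+2p+4$.
\end{observation}
\begin{proof}
Delete the two poles and the $2p$ gates.
Apart from isolated vertices, this leaves $H$ with some pendant paths, which create no cycles.
They raise the path-width by at most two: for each pendant path $(w_0,\dots,w_t)$ with $w_0\in V(H)$, choose a bag $Y\ni w_0$ of a fixed path decomposition of $H$ and insert the bags $Y\cup\{w_{s-1},w_s\}$, $s=1,\dots,t$, directly after it.
\end{proof}

\paragraph{Correctness.}
Define a \emph{height} function $h$ that takes the values $-r,\dots,r$ along each meridian from $\alpha^-$ to $\alpha^+$, and put $h(z_{ij}^\sigma)=\sigma r$ and $h(\ell^\sigma)=\sigma(r+1)$.
The vertices of height zero are those of $H$.
Heights of adjacent vertices differ by at most one, so the meridians are shortest paths and
\begin{equation}
\label{eq:pole}
d_G(u,\alpha^\sigma)=r-\sigma h(u)\qquad\text{for every vertex $u$ on a meridian.}
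\end{equation}
We begin with the forward direction.

\begin{lemma}
\label{lem:forward}
If $x_1,\dots,x_p$ is a solution in $H$, then $\{\ell^+,\ell^-,x_1,\dots,x_p\}$ is geodetic in $G$.
\end{lemma}
\begin{proof}
Since the meridians are shortest paths, $I[\ell^+,\ell^-]$ contains all vertices that are not hidden.
The hidden vertex $z_{ij}^\sigma$ lies on an $x_i$--$x_j$-path of length $(r-1)+2+(r-1)=2r$.
It remains to show that every $x_i$--$x_j$-path $P$ has length at least $2r$.

This is clear if $P$ stays in $H$ or reaches height $\pm r$.
Otherwise $P$ leaves $H$ along a meridian and turns back at a gate, so it has a subpath of length $2r-2$ with both ends in one class $X_m$.
One of $x_i,x_j$ belongs to another class, and so is neither in $X_m$ nor adjacent to it.
Thus $P$ has at least two further edges.
\end{proof}

For the backward direction, let the \emph{block} $B_i$ consist of all inner vertices of the meridians through $X_i$.
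The blocks are pairwise disjoint, and the vertices of height zero in $B_i$ are those of $X_i$.
The key point is that a shortest path entering a block through a hidden vertex is trapped there.

\begin{lemma}
\label{lem:ends}
If $z_{ij}^\sigma$ is an inner vertex of a shortest $u$--$v$-path, then $\alpha^\sigma\in I[u,v]$, and one of $u,v$ lies in $B_i$ and the other in $B_j$.
\end{lemma}
\begin{proof}
By symmetry let $\sigma=+$, and call the path $P$.
The two neighbors of $z_{ij}^+$ on $P$ are nonadjacent, so they are $g_i^+$ and $g_j^+$.
Replacing $z_{ij}^+$ by $\alpha^+$ therefore shows that $\alpha^+\in I[u,v]$.

Follow $P$ from $g_j^+$ through $z_{ij}^+$ to $g_i^+\in B_i$ and onwards.
Suppose that it leaves $B_i$.
Let $w$ be the first vertex after $g_i^+$ outside $B_i$, and let $L$ be the length of the subpath from $g_j^+$ to $w$.
There are three ways to leave $B_i$.
\begin{itemize}
\item From $g_i^+$ to $w\in N[\alpha^+]$.
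Then $L=3$, but $d_G(g_j^+,w)\le 2$ via $\alpha^+$.
\item From $X_i$ to $w\in V(H)$.
Then $L\ge 2+(r-1)+1=r+2$, but $d_G(g_j^+,w)\le r+1$ via $\alpha^+$.
\item From $g_i^-$ to $w\in N[\alpha^-]$.
Then $L\ge 2+(2r-2)+1=2r+1$, but $d_G(g_j^+,w)\le 2r$ via $\alpha^-$.
\end{itemize}
Each case contradicts that $P$ is a shortest path.
So $P$ ends in $B_i$.
Exchanging $i$ and $j$ shows that its other end is in $B_j$.
\end{proof}

The budget now allows just one vertex per block, and the two poles force these vertices to height zero.

\begin{lemma}
\label{lem:backward}
If $G$ has a geodetic set $S$ with $|S|\le p+2$, then $(H,X_1,\dots,X_p,r)$ has a solution.
\end{lemma}
\begin{proof}
The set $S$ consists of $\ell^+$, $\ell^-$, and at most $p$ other vertices.
If $S$ missed a block $B_i$, then by Lemma~\ref{lem:ends} it would have to contain all $2(p-1)>p$ hidden vertices $z_{ij}^\sigma$ with $j\ne i$.
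So $S$ meets every block, and hence $S=\{\ell^+,\ell^-,x_1,\dots,x_p\}$ with $x_i\in B_i$.

Let $i\ne j$.
The vertices $z_{ij}^+$ and $z_{ij}^-$ are covered but not in $S$, so Lemma~\ref{lem:ends} puts both poles in $I[x_i,x_j]$.
By~\eqref{eq:pole},
\[
d_G(x_i,x_j)=2r-\bigl(h(x_i)+h(x_j)\bigr)=2r+\bigl(h(x_i)+h(x_j)\bigr).
\]
Thus $d_G(x_i,x_j)=2r$ and $h(x_i)+h(x_j)=0$ for all $i\neq j$.
Three or more numbers whose pairwise sums vanish are all zero.
Hence $x_i\in X_i$ for every $i$, and $d_H(x_i,x_j)\ge d_G(x_i,x_j)=2r$ for all $i\neq j$.
\end{proof}

It remains to compose the two reductions.

\begin{theorem}[Kellerhals and Koana~\cite{KK22}]
\label{thm:main}
\textup{\textsc{Geodetic Set}} is $\mathrm{W}[1]$-hard for the parameter $k+\fvn(G)+\pw(G)$.
\end{theorem}
\begin{proof}
From an instance $(F,q)$ of \textsc{Clique}, construct $H$ as in Section~\ref{sec:clique} and then $(G,k)$ as above.
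This takes polynomial time because $r=n+1$.
By Lemmata~\ref{lem:clique}, \ref{lem:forward}, and~\ref{lem:backward}, the graph $F$ has a clique of size $q$ if and only if $G$ has a geodetic set of size at most $k$.
Since $p=q(q+1)/2$, Observations~\ref{obs:H} and~\ref{obs:G} give
\[
k=\frac{q(q+1)}{2}+2,\qquad \fvn(G)\le q^2+3q+2,\qquad \pw(G)\le q^2+3q+6.\qedhere
\]
\end{proof}

\section{Conclusion}

The hardness of \textsc{Geodetic Set} on tree-like graphs can be traced to the hardness of selecting distant vertices.
Selection from $p$ classes reduces to \textsc{Geodetic Set} with budget $p+2$, at an additive cost of $O(p)$ in feedback vertex number and path-width.
Because of this cost, our proof does not recover the result of Tale~\cite{Tal25}, where both structural parameters are constant.
It would be interesting to obtain the two results from one reduction.
Is \textsc{Geodetic Set} W[1]-hard for the solution size on graphs of constant path-width and constant feedback vertex number?

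\end{document}
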